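\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\GSD}{\mathrm{GSD}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Le}{\preceq}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\ran}{ran}

\title{The exact strength of the Gr\"atzer--Schmidt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strength of the theorem that every countable algebraic lattice is the congruence lattice of an algebra. Over $\WKL$ it is equivalent to $\ACA$. Over $\RCA$ it is equivalent to $\ACA\vee\neg\WKL$ if lattices are given with their operations, and to $\ACA\vee(\neg\WKL\wedge\HYP)$ if they are given by their order, where $\HYP$ is the hyperimmunity principle. We also prove that
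\begin{enumerate}
\item the compact elements of every computable algebraic lattice form a $\Pi^0_3$ set;
\item every computable algebraic lattice has a congruence representation computable from $0'''$, and there is one all of whose representations compute $0'''$; and
\item the distributive case is as strong as the general theorem if lattices are given by their order, and strictly weaker if they are given with their operations.
\end{enumerate}
\end{abstract}
\tableofcontents

\section{Introduction}

By a theorem of Gr\"atzer and Schmidt \cite{GS}, every algebraic lattice can be realized as the lattice of congruences of some algebra. Brodhead, Khan, Kjos-Hanssen, Lampe, Nguyen and Shore \cite{B} proved the countable case in $\Pi^1_1$-$\mathrm{CA}_0$. They proved the distributive case in $\ACA$, and showed that it does not follow from $\WKL+\mathrm{RT}^2_2$. They left open the strength of the general theorem, and asked whether the compact elements of a computable algebraic lattice can form a $\Pi^1_1$-complete set \cite[Question 2.11]{B}. We settle both problems.

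Our reference for reverse mathematics is \cite{Simpson}. As in \cite{B}, a countable lattice is a set $L\subseteq\N$ with a lattice ordering $\Le$, and $\le$ is the order of $\N$. The lattice is given \emph{with operations} if $\vee$ and $\wedge$ are also supplied as functions. It is \emph{complete} if every subset has a supremum and an infimum. An element $a$ is \emph{compact} if $a\Le\sup S$ implies $a\Le\sup S'$ for some finite $S'\subseteq S$. A complete lattice is \emph{algebraic} if each element is the supremum of the compact elements below it. (Our results do not change if each element is required to be the supremum of an existing \emph{set} of compact elements, since the lattices used in the reversals have this property.)

\begin{definition}
A \emph{representation} of $L$ is a countable algebra $\mathfrak A$ with a sequence $(E_x)_{x\in L}$ of congruences, such that $x\Le y\leftrightarrow E_x\subseteq E_y$ and every congruence of $\mathfrak A$ is some $E_x$. It is \emph{strong} if even every $\Sigma^0_1$-definable congruence is some $E_x$.

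Following \cite{B}, $\GS$ says that every countable algebraic lattice has a representation, and $\GSD$ is the restriction of $\GS$ to distributive lattices. Their restrictions to lattices with operations are $\GS\op$ and $\GSD\op$.

The principle $\HYP$ of \cite{HSS} says that for every $X$ there is a function $g$ such that, for each total $X$-computable $\psi$, we have $g(s)>\psi(s)$ for infinitely many $s$.
\end{definition}

\begin{theorem}[$\RCA$]\label{main}
\leavevmode
\begin{enumerate}
\item $\GS$ and $\GSD$ are each equivalent to $\ACA\vee(\neg\WKL\wedge\HYP)$.
\item $\GS\op$ is equivalent to $\ACA\vee\neg\WKL$.
\item If representations are required to be strong, then $\GS$, $\GSD$ and $\GS\op$ are each equivalent to $\ACA$.
\end{enumerate}
In particular, $\GS$, $\GSD$ and $\GS\op$ are all equivalent to $\ACA$ over $\WKL$.
\end{theorem}

The proof in $\ACA$ rests on a first-order characterization of compactness (Theorem \ref{compact}). The second disjunct arises because, when weak K\"onig's lemma fails, unwanted congruences can be prevented from existing as sets.

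Several ingredients have precedents. Our algebras come from Pudl\'ak's construction \cite{Pudlak}. Xu and Ji \cite{XJ} (see also \cite{Xu}) recently showed that Scott openness in a countable meet-continuous lattice can be tested on a countable family of directed sets. Section \ref{sec:compact} is closely related to their result, and we claim no priority for that order-theoretic phenomenon; what we need is an explicit form of it that is provable in weak systems. Hiding congruences behind a tree without paths is in the spirit of the work of Downey, Lempp and Mileti on ideals in rings \cite{DLM}. The combination of $\ACA$ and $\neg\WKL$ appeared earlier in Belanger's work on model theory \cite{Belanger}.

\section{Computability-theoretic analysis of compactness}\label{sec:compact}

\subsection{Nonprincipal ideals contain limit intervals}

An \emph{ideal} is a nonempty lower set closed under binary joins. A complete lattice is \emph{meet-continuous} if $w=\sup\{y\in I\mid y\Le w\}$ whenever $I$ is an ideal and $w\Le\sup I$. Algebraic lattices are meet-continuous, provably in $\RCA$, because $I$ contains every compact element below $\sup I$.

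\begin{definition}
A pair $u\prec w$ is a \emph{limit pair} if any two elements of $[u,w)=\{y\mid u\Le y\prec w\}$ have a strict upper bound in $[u,w)$.
\end{definition}

For a limit pair, $\sup[u,w)=w$. Indeed, if $b$ is an upper bound and $w\not\Le b$, then $b\wedge w$ is a greatest element of $[u,w)$.

We shall use the fact that, in $\RCA$, nested intervals $[u_n,w_n]$ in a complete lattice have a common point. If the $u_n$ are eventually constant, this is clear. Otherwise they have a subsequence that is strictly increasing in $\N$. Its range is a set, and the supremum of that set is a common point.

\begin{lemma}[$\RCA$]\label{limit}
If $I$ is a nonprincipal ideal of a countable meet-continuous lattice, then there is a limit pair $(u,w)$ with $[u,w)\subseteq I$ and $w\notin I$.
\end{lemma}
\begin{proof}
Let $z=\sup I$. Call $[u,w]$ \emph{crossing} if $u\Le w\Le z$, $u\in I$ and $w\notin I$. This is decidable from $I$ and $\Le$, and $[0,z]$ is crossing. Suppose that every crossing interval had, for each $x$, a crossing subinterval omitting $x$. Then by recursion we would obtain nested intervals with no common point. So there are a crossing interval $[u,w]$ and an $x$ that lies in all its crossing subintervals.

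If $y\in I$ and $y\Le w$, then $[u\vee y,w]$ is crossing, so $y\Le x$. Meet-continuity gives $x=w$. For $y\in[u,w)$ the interval $[u,y]$ omits $x$, so $y\in I$. Thus $[u,w)=I\cap[u,w]$. This set is closed under binary joins, and by meet-continuity it has supremum $w$, hence no greatest element.
\end{proof}

\subsection{Compact elements of an algebraic lattice are $\Pi^0_3$}

\begin{theorem}[$\ACA$]\label{compact}
An element $a$ of a countable meet-continuous lattice is noncompact if and only if there are an element $x$ and a limit pair $(u,w)$ such that
\[
x\vee w=a\qquad\text{and}\qquad x\vee y\prec a\ \text{ for all }y\in[u,w).
\]
\end{theorem}
\begin{proof}
Given $x,u,w$, the set $\{x\}\cup[u,w)$ has supremum $a$, and each of its finite subsets is bounded by some $x\vee y\prec a$. So $a$ is not compact.

Conversely, let $S$ witness that $a$ is not compact. Intersect $[0,a]$ with the ideal generated by $S$. The resulting ideal omits $a$, and has supremum $a$ by meet-continuity. Extend it, by arithmetical recursion through the elements of the lattice, to an ideal $I$ maximal among those contained in $[0,a)$. Since $\sup I=a$, this ideal is nonprincipal. Take $(u,w)$ from Lemma \ref{limit}; then $w=\sup[u,w)\Le a$. By maximality, $x\vee w=a$ for some $x\in I$. For $y\in[u,w)$ we have $x\vee y\in I$, so $x\vee y\prec a$.
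\end{proof}

\begin{corollary}\label{pi3}
The compact elements of a countable algebraic lattice form a set that is $\Pi^0_3$ in the ordering. This set exists provably in $\ACA$.
\end{corollary}
\begin{proof}
Being a limit pair is $\Pi^0_2$, and $x\vee w=a$ is $\Pi^0_1$. The last condition says that each $y\in[u,w)$ has a common upper bound with $x$ strictly below $a$, which is $\Pi^0_2$.
\end{proof}

This answers Question 2.11 of \cite{B} in the negative. The bound is optimal, since \cite[Theorem 5.5]{B} gives a computable algebraic lattice whose set of compact elements is $\Pi^0_3$-complete.

\section{Congruence lattices}

\subsection{Pudl\'ak's construction works in $\RCA$}

A \emph{rule system} is a countable set $P$ of \emph{colours} with an indexed family of \emph{rules} $(p;q,r)\in P^3$. Any $\Sigma^0_1$ collection of rules is such a family, indexed by witnesses. A set $M\subseteq P$ is \emph{closed} if, for each rule, $q,r\in M$ implies $p\in M$. We include a proof of the next lemma because we need the construction of \cite{Pudlak} in this form, and without arithmetical comprehension.

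\begin{lemma}[$\RCA$]\label{pudlak}
For every rule system there are a unary algebra $\mathfrak A$ and an inclusion isomorphism $M\mapsto\theta_M$ from the closed sets onto the congruences of $\mathfrak A$. The algebra is computable from the system, and $\theta_M$ is uniformly computable from the system and $M$.
\end{lemma}
\begin{proof}
\emph{The algebra.} We build a graph with coloured edges. Level $0$ has one vertex $o$. Level $1$ has, for each $p\in P$, a vertex $v_p$ and an edge $ov_p$ of colour $p$. For each edge of level $n$ and colour $p$, each orientation $(z_0,z_4)$ of that edge, and each index of a rule $(p;q,r)$, we attach a \emph{cell}. This is a path $z_0z_1z_2z_3z_4$ with edge colours $q,r,q,r$, whose edges and \emph{inner} vertices $z_1,z_2,z_3$ are new and of level $n+1$. Vertices are coded by their finite histories. They form the universe $A$. Let $G_n$ be the subgraph formed by the levels $\le n$.

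A \emph{patch} is a set $\{v_p\}$, with colour $p$, or a set $\{z_1,z_2\}$ or $\{z_2,z_3\}$ in a cell as above, with colour $q$ or $r$ respectively. Within $G_n$, the edges leaving a patch of level $n$ have the colour of that patch. Each edge of level $n$ leaves some patch of level $n$.

For each patch $Y$, of level $n$ say, and each oriented edge $(a,b)$ of the same colour, we define an operation $f$. On $G_n$ it sends $Y$ to $b$ and all other vertices to $a$. We extend it by recursion on levels. If $f(z_0)=f(z_4)$, the cell on $(z_0,z_4)$ is sent to this vertex. Otherwise it is sent to the cell on $(f(z_0),f(z_4))$ with the same rule index. Inductively, $f$ either collapses an edge or sends it to an edge of the same colour, so this makes sense.

\emph{The congruences $\theta_M$.} For closed $M$, let $a\mathrel{\theta_M}b$ mean that $a$ and $b$ are joined by a path with colours in $M$. The operations preserve this equivalence relation. Let $H$ be the least set containing $o,a,b$ that contains all five vertices of a cell whenever it contains an inner one. It is finite and computable from $a,b$.

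A shortest path from $a$ to $b$ with colours in $M$ stays in $H$. Otherwise, let $z$ be a vertex on it outside $H$ of greatest level. If a vertex is outside $H$, so are its neighbours of higher level. So $z$ cannot be a $v_p$, whose only other neighbour is $o$. Hence $z$ is an inner vertex of a cell, all of whose inner vertices are outside $H$, and the path must traverse that whole cell. As $M$ is closed, the edge $z_0z_4$ shortens the path, a contradiction.

Thus $\theta_M$ is uniformly computable. Moreover $o\mathrel{\theta_M}v_p$ iff $p\in M$, so $M\mapsto\theta_M$ is an order embedding.

\emph{There are no other congruences.} Let $\theta$ be a congruence and $M=\{p\mid o\mathrel\theta v_p\}$. The operations give the following.
\begin{itemize}
\item[$(*)$] If $a,b\in G_n$, $a\mathrel\theta b$, and a patch of level $n$ contains exactly one of $a,b$, then all edges with the colour of that patch lie in $\theta$.
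\end{itemize}
Hence an edge lies in $\theta$ iff its colour is in $M$. The cells on the edges $ov_p$ now show that $M$ is closed, and $\theta_M\subseteq\theta$.

We prove that $a\mathrel\theta b$ implies $a\mathrel{\theta_M}b$ by induction on the sum of the levels. Let $a\ne b$, with the level of $a$ at least that of $b$. If $a,b$ are inner vertices of one cell, then each edge between them on $z_1z_2z_3$ has the colour of a patch separating them, and $(*)$ finishes the proof. Otherwise every patch containing $a$ omits $b$, so its colour is in $M$. Then $a$ is $\theta_M$-related to a vertex of lower level, namely $o$, $z_0$ or $z_4$, and the induction hypothesis applies.
\end{proof}

To represent $L$ it therefore suffices to find a rule system and a sequence $(M_x)_{x\in L}$ listing its closed sets, with $x\Le y\leftrightarrow M_x\subseteq M_y$.

\begin{corollary}\label{upper}
$\ACA\vdash\GS$. Every computable algebraic lattice has a $0'''$-computable representation.
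\end{corollary}
\begin{proof}
Let $P$ be the set of nonzero compact elements, which is $\Pi^0_3$ by Corollary \ref{pi3}. Take the rules $(p;q,r)$ with $p\Le q\vee r$, and put $M_x=\{p\in P\mid p\Le x\}$. Since $L$ is algebraic, $x\Le y\leftrightarrow M_x\subseteq M_y$. A closed set $M$ contains the joins of its nonempty finite subsets, so $M=M_{\sup M}$ by compactness.
\end{proof}

\subsection{Representations can require $0'''$}\label{blocks}

For a set $\Sigma$ of pairs in an algebra, $\Cg(\Sigma)$ is the congruence it generates. It is defined by finite derivations from $\Sigma$, and so is $\Sigma^0_1$ if $\Sigma$ is.

The \emph{sum} of lattices $B_0,B_1,\dots$ is obtained by placing each block $B_n$ entirely below $B_{n+1}$ and adding a top element $1$. If the blocks are distributive, so is the sum.

\begin{lemma}[$\RCA$]\label{sum}
The sum of a sequence of algebraic lattices is algebraic. An element of a block is compact in the sum iff it is compact in the block.
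\end{lemma}
\begin{proof}
Consider a nonempty set $S$ with $1\notin S$. Its infimum is computed in the first block that it meets. Its supremum is computed in the last block that it meets, and is $1$ if there is no last one. This gives completeness and the claim about compactness. Finally, $1$ is the supremum of the least elements of the blocks, which are compact.
\end{proof}

\begin{theorem}\label{triple}
There is a computable algebraic lattice with computable operations, every representation of which computes $0'''$.
\end{theorem}
\begin{proof}
Let $Q$ be $\Pi^0_3$-complete. There are uniformly computable sets $Z_{n,j}$ such that all $Z_{n,j}$ are finite if $n\in Q$, and exactly one of them is infinite if $n\notin Q$. This is the folklore result in \cite[Proposition 5.4]{B}, with each c.e.\ set replaced by the set of stages at which it grows. Our lattice is a sum of blocks $B_n$. Fix $n$, and consider the chains
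\[
C_j=\{2s,2s+1\mid s\in Z_{n,j}\}\cup\{\infty\}.
\]
Let $D_2$ consist of a least element $\bot$ and the sequences $d\in\prod_jC_j$ with $d(j)=\infty$ for almost all $j$, ordered coordinatewise. Let $D_0$ and $D_1$ consist of those $d\ne\bot$ whose finite entries are all even, or all odd, respectively. Then $D_0\cap D_1=\{t\}$, where $t$ is constantly $\infty$. Put
\[
B_n=\{o\}\cup\{(d,i)\mid i\le2,\ d\in D_i\}.
\]
Here $o$ is least, and $(d,i)\Le(d',i')$ iff $d\le d'$ and $i'\in\{i,2\}$.

Each $D_i$ is closed under nonempty suprema. So the supremum of a nonempty set of pairs is found by taking the supremum of the first components, with their common label if there is one and label $2$ otherwise. Thus $B_n$ is complete, and joins are computable. The meet of $(d,i)$ and $(d',i')$ is $o$ if $\{i,i'\}=\{0,1\}$. Otherwise it is $(d'',\min(i,i'))$, where $d''$ is the greatest member of $D_{\min(i,i')}$ below $d\wedge d'$, or $o$ if there is no such member. We compute $d''$ by rounding finite entries down.

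We claim that $(d,i)$ is compact iff $d=\bot$ or $d(j)\neq\infty$ whenever $C_j$ is infinite. Suppose this condition holds and $(d,i)\Le\sup S$. At most two members of $S$ are needed to reach the label. If $d\neq\bot$, one further member reaches $\infty$ in all but finitely many coordinates. In each remaining coordinate $j$, some member reaches $d(j)$. So $(d,i)$ is compact. If the condition fails, it fails at a single $j$. Replacing $d(j)$ by finite values of suitable parity gives an infinite increasing chain of compact elements with supremum $(d,i)$. This proves the claim, and shows that $B_n$ is algebraic.

Let $a=(t,0)$, $b=(t,1)$ and $p=(\bot,2)$. Since $(d,i)\vee p=(d,2)$, we have in the sum
\begin{equation}\label{parity}
k\Le a,\quad k\not\Le o,\quad l\Le b,\quad k\vee p=l\vee p\quad\Longrightarrow\quad k=a,\ l=b.
\end{equation}
Also $a\vee p=b\vee p$. The elements $a$ and $b$ are compact if $n\in Q$, and neither is compact otherwise.

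Let $R$ be a representation of the sum. The compact congruences are the finitely generated ones, so $n\in Q$ iff
\begin{equation}\label{config}
\begin{gathered}
\text{there are finite }F\subseteq E_a\text{ and }G\subseteq E_b\text{ such that}\\
F\not\subseteq E_o,\qquad F\subseteq\Cg(G\cup E_p),\qquad G\subseteq\Cg(F\cup E_p).
\end{gathered}
\end{equation}
This is $\Sigma^0_1$ in $R$, uniformly in $n$. Thus every $\Pi^0_3$ set is c.e.\ in $R$. In particular $0''$ and its complement are, so $0''\le_TR$. Then $0'''$ is c.e.\ in $R$, as is its complement, and $0'''\le_TR$.
\end{proof}

\section{Reverse mathematics}

Recall that $\ACA$ is equivalent over $\RCA$ to the existence of the range of every injection \cite[Lemma III.1.3]{Simpson}.

\subsection{The failure of $\WKL$ yields representations}

We first show that a tree without paths lets us impose $\Pi^0_1$ identifications using only enumerated rules. We write $p\leftrightarrow q$ for the two rules $(p;q,q)$ and $(q;p,p)$.

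\begin{lemma}[$\RCA+\neg\WKL$]\label{hide}
Let $(M_x)_{x\in L}$ be a sequence of subsets of $P$. Write $p\equiv q$ if $p$ and $q$ belong to the same sets $M_x$. There are a rule system on some $P'\supseteq P$ and a sequence of closed sets $M'_x$ such that:
\begin{enumerate}
\item $M'_x\cap P=M_x$, and $M_x\subseteq M_y$ implies $M'_x\subseteq M'_y$;
\item if $N$ is closed and $p\equiv q$, then $p\in N$ iff $q\in N$;
\item if $N$ is closed and $N\cap P=M_x$, then $N=M'_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an infinite tree $T\subseteq2^{<\N}$ with no path. Let $\xi_s\in2^\N$ be the leftmost string of length $s$ in $T$, followed by zeros. For canonically coded clopen sets $U,V\subseteq2^\N$, write $U\sim_tV$ if $U\mathbin\triangle V$ meets no cylinder $[\sigma]$ with $\sigma\in T$ and $|\sigma|=t$. This is decidable.

For $p,q\in P$, let $s(p,q)$ be the numerically least $x$ such that $M_x$ contains exactly one of $p,q$, if there is one. Add a new colour $(p,q,U)$ for each clopen $U$. Its \emph{original} is $q$ if $s(p,q)$ exists and $\xi_{s(p,q)}\in U$, and is $p$ otherwise. Let $M'_x$ consist of $M_x$ and the new colours whose originals are in $M_x$. This is uniformly decidable: the original matters only if $M_x$ contains exactly one of $p,q$, and then $s(p,q)\le x$. Clause 1 is clear. The rules are:
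\begin{itemize}
\item[(a)] $(p,q,\varnothing)\leftrightarrow p$ and $(p,q,2^\N)\leftrightarrow q$;
\item[(b)] $(p,q,U)\leftrightarrow(p,q,V)$, if for some $t$ we have $U\sim_tV$ and no $M_x$ with $x<t$ contains exactly one of $p,q$;
\item[(c)] $(p,q,U)\leftrightarrow{}$its original, if $s(p,q)$ exists.
\end{itemize}
This collection is $\Sigma^0_1$. Each $M'_x$ is closed under (a) and (c) by definition. In (b) the two colours have the same original, since $s\ge t$ implies that $\xi_s$ extends a string of length $t$ in $T$.

Let $N$ be closed and $p\equiv q$. Call $U$ \emph{in} if $(p,q,U)\in N$, and \emph{out} otherwise. We claim that all $U$ are in or all are out. If not, we recursively define strings $\sigma_0\subset\sigma_1\subset\cdots$ with $|\sigma_k|=k$, and clopen sets $U_k$ in and $V_k$ out, with $U_k\mathbin\triangle V_k\subseteq[\sigma_k]$. At step $k$ put
\[
W=(U_k\cap[\sigma_k0])\cup(V_k\setminus[\sigma_k0]).
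\]
If $W$ is in, continue with $(\sigma_k0,W,V_k)$; otherwise continue with $(\sigma_k1,U_k,W)$. If some $\sigma_k\notin T$, then $U_k\sim_kV_k$, contrary to (b). So we have built a path through $T$, and this contradiction proves the claim.

The claim and (a) give clause 2. Together with (c), they show that every new colour is in $N$ iff its original is. This gives clause 3.
\end{proof}

An \emph{$s$-approximation} to a pair $u\prec w$ is an element $y$ with $u\prec y\prec w$ such that
\[
y\Le b\ \rightarrow\ w\Le b\qquad\text{for all }b\in L\text{ with }b\le s.
\]

\begin{lemma}[$\RCA$]\label{timing}
Let $L$ be a countable lattice. Assume $\HYP$, or that $L$ is given with operations. Then there is a function $g$ such that every limit pair has an $s$-approximation $y\le g(s)$ for infinitely many $s$.
\end{lemma}
\begin{proof}
A limit pair has an $s$-approximation for every $s$, by $\Sigma^0_1$ induction. Indeed, to deal with one more $b$ with $w\not\Le b$, join the current approximation with some $y'\in[u,w)$ such that $y'\not\Le b$. So the least $s$-approximation is a total $L$-computable function of $s$, and $\HYP$ supplies $g$.

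If the operations are given, define for every pair $u\prec w$
\[
y_s(u,w)=u\vee\bigvee\{b\wedge w\mid b\le s,\ u\Le b,\ w\not\Le b\}.
\]
Let $g(s)$ be the numerical maximum of the $y_{s+1}(u,w)$ with $u,w\le s$, or $0$ if there are none. For a limit pair, the $y_s$ form a nondecreasing cofinal sequence in $[u,w)$, so $y_s\prec y_{s+1}$ infinitely often. For such $s$, the element $y_{s+1}$ is an $s$-approximation: if $b\le s$, $y_{s+1}\Le b$ and $w\not\Le b$, then $y_{s+1}\Le b\wedge w\Le y_s$.
\end{proof}

\begin{theorem}\label{notwkl}
$\RCA+\neg\WKL$ proves $\GS\op$, and proves $\HYP\to\GS$.
\end{theorem}
\begin{proof}
Let $L$ be algebraic, and take $g$ from Lemma \ref{timing}. Since $\ACA$ fails, there is an injection $f$ whose range does not exist.

The \emph{basic colours} are the nonzero $x\in L$ and the triples $(u,w,n)$ with $u\prec w$ and $n\in\N$. Each basic colour $c$ has a nonzero value $h(c)\in L$, defined as follows. Put $h(x)=x$. Call $s$ a \emph{trigger} for $(u,w,n)$ if $n\in\{f(0),\dots,f(s)\}$ and $(u,w)$ has an $s$-approximation $y\le g(s)$. If there is a trigger, let $h(u,w,n)$ be the least such $y$ for the least trigger. Otherwise let $h(u,w,n)=w$.

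The function $h$ need not exist, but the relation $h(c)\Le b$ does. If $c=(u,w,n)$ has a trigger $s<b$, we can compute $h(c)$. If it has none below $b$, then $h(c)\Le b$ iff $w\Le b$, by the definition of an approximation.

Let $P$ be the set of nonempty finite sets of basic colours, and put
\[
M_x=\{\alpha\in P\mid h(c)\Le x\text{ for all }c\in\alpha\}.
\]
Then $x\Le y\leftrightarrow M_x\subseteq M_y$. Apply Lemma \ref{hide}, and add the rules $(\alpha\cup\beta;\alpha,\beta)$ and $(\alpha;\alpha\cup\beta,\alpha\cup\beta)$ for $\alpha,\beta\in P$. The sets $M'_x$ remain closed. By Lemma \ref{pudlak}, it suffices to show that every closed set $N$ is one of them.

By the added rules, $\alpha\in N$ iff $\{c\}\in N$ for all $c\in\alpha$. Let
\[
I=\{0\}\cup\{x\in L\setminus\{0\}\mid\{x\}\in N\}.
\]
If $x,y,z$ are nonzero and $z\Le x\vee y$, then $\{x,y\}\equiv\{x,y,z\}$. Hence $I$ is an ideal. Also $\{c\}\equiv\{h(c)\}$, so $\{c\}\in N$ iff $h(c)\in I$. If $I=[0,x]$, it follows that $N\cap P=M_x$ and $N=M'_x$.

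Suppose instead that $I$ is nonprincipal, and take $(u,w)$ from Lemma \ref{limit}. By the choice of $g$, the triple $(u,w,n)$ has a trigger iff $n\in\ran f$. Its value lies in $[u,w)\subseteq I$ if it has a trigger, and is $w\notin I$ otherwise. Thus
\[
n\in\ran f\quad\Longleftrightarrow\quad\{(u,w,n)\}\in N.
\]
So the range of $f$ exists, a contradiction.
\end{proof}

\subsection{Reversals}

In every representation $E_1=A^2$ and $E_{x\wedge y}=E_x\cap E_y$, since the right-hand sides exist and are congruences. Joins need more care, because $\Cg(\Sigma)$ may not exist as a set.

\begin{lemma}[$\RCA$]\label{sep}
Let $(E_x)$ be a representation. Assume $\WKL$, or that the representation is strong. Then for every $\Sigma^0_1$-definable collection $\Sigma$ of pairs,
\[
\Cg(\Sigma)=\bigcap\{E_x\mid\Sigma\subseteq E_x\}.
\]
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ holds by induction on derivations. In a strong representation $\Cg(\Sigma)$ is itself some $E_x$. Now assume $\WKL$, and let $\pi\notin\Cg(\Sigma)$. The congruences containing $\Sigma$ and omitting $\pi$ are the paths through a binary tree. Each finite initial segment of the characteristic function of $\Cg(\Sigma)$ exists by bounded $\Sigma^0_1$ comprehension, and lies on the tree. So there is a path, and it is some $E_x$.
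\end{proof}

\begin{proposition}[$\RCA$]\label{reverse}
Each of $\GS\op$ and $\GSD$ implies $\ACA$, provided that $\WKL$ holds or that representations are required to be strong.
\end{proposition}
\begin{proof}
Let $f$ be an injection. In each case we show that $n\notin\ran f$ is $\Sigma^0_1$, so that the range exists.

\emph{From $\GS\op$.} Use the lattice of Section \ref{blocks}, with $Z_{n,0}=\{s\mid\exists k\le s\ f(k)=n\}$ and $Z_{n,j}=\varnothing$ for $j>0$. If $n\notin\ran f$, then $B_n$ is the five-element lattice with atoms $a,b,p$. Otherwise it consists of $o$ and three chains of type $\omega+1$. In that case suprema are as described before, and the infimum of a set is the meet of its least elements in the three chains. All elements except the tops of the chains are compact. So $\RCA$ proves that the sum is algebraic. Take a representation. We show that \eqref{config} holds iff $n\notin\ran f$.

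If $n\notin\ran f$, take singletons $F\subseteq E_a\setminus E_o$ and $G\subseteq E_b\setminus E_o$. Suppose $G\cup E_p\subseteq E_x$. Then $x\wedge b\not\Le o$, so $x\succeq b$. Hence $x\succeq b\vee p\succeq a$ and $F\subseteq E_x$. By Lemma \ref{sep}, $F\subseteq\Cg(G\cup E_p)$. The other inclusion is symmetric.

If $n\in\ran f$, then $[o,a)$ is an $\omega$-chain with supremum $a$. By Lemma \ref{sep}, $E_a=\bigcup_{x\in[o,a)}E_x$, and likewise for $b$. Suppose that $F,G$ satisfy \eqref{config}. Take the least $k\in[o,a)$ with $F\subseteq E_k$ and the least $l\in[o,b)$ with $G\subseteq E_l$. Then $k\ne o$. We have $F\subseteq E_k\cap E_{l\vee p}$, so $k\Le l\vee p$ by minimality. Similarly $l\Le k\vee p$. This contradicts \eqref{parity}.

\emph{From $\GSD$.} Let $S_n$ be the four-element Boolean lattice $\{0,a,b,1\}$ if $n\notin\ran f$. If $f(k)=n$, add a new element, coded by $k$, above $a$ and $b$ and below $1$. Let $L$ consist of a least element $\bot$ and the members of $\prod_nS_n$ that equal $1$ in almost all coordinates. This is a distributive lattice whose ordering is computable from $f$.

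Above any element other than $\bot$ there are only finitely many elements, and they form a finite set by bounded $\Sigma^0_1$ comprehension. By $\Sigma^0_1$ bounding, every subset of $L$ therefore has the same upper bounds as one of its finite subsets. An infinite subset has infimum $\bot$. So $L$ is complete, and all its elements are compact.

Take a representation and a pair $\pi\notin E_\bot$. By Lemma \ref{sep}, $\Cg(\{\pi\})$ is $\Pi^0_1$ as well as $\Sigma^0_1$. So it exists, and equals $E_y$ for some $y\ne\bot$. Let $F$ consist of $\pi$ and one pair outside $E_x$ for each of the finitely many $x\in[y,1)$. Then $F\subseteq E_x$ only for $x=1$. Let $a_n,b_n\in L$ have entries $a,b$ respectively at $n$, and $1$ elsewhere. By Lemma \ref{sep},
\[
n\notin\ran f\iff a_n\vee b_n=1\iff F\subseteq\Cg(E_{a_n}\cup E_{b_n}).\qedhere
\]
\end{proof}

\begin{proposition}[$\RCA$]\label{hyp}
$\GSD$ implies $\HYP$.
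\end{proposition}
\begin{proof}
Fix $X$, and let $\psi_e$ be the $e$th partial $X$-computable function. Define uniformly $X$-computable sets $Z_e$ as follows. We put $0\in Z_e$. After $t\in Z_e$, the next element $t^+$, if any, is the least $t'>t$ such that $\psi_e(\langle e,t\rangle)$ converges within $t'$ steps to a value less than $t'$. Write $t^-$ for the predecessor of a nonzero $t\in Z_e$. Let
\[
B_e=\{(i,j)\in(Z_e\cup\{\infty\})^2\mid j\le i,\text{ and }i=j\text{ or }i=\infty\text{ or }i^+\text{ exists}\},
\]
ordered coordinatewise. Coding a pair with $j<i<\infty$ together with $i^+$ makes these orderings uniformly $X$-computable.

If $Z_e$ is infinite, then $B_e$ is a copy of the sublattice $\{j\le i\}$ of $(\omega+1)^2$. It is complete, and is generated under suprema by the pairs with finite entries, which are compact. If $Z_e=\{0\}$, then $B_e$ is a finite chain. If $Z_e$ has a maximum $m>0$, then replacing $(m,m)$ by $(m^-,m)$ gives an isomorphic finite sublattice of a product of two chains. So the sum of the $B_e$ is distributive and algebraic. Take a representation of it.

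In $B_e$ put $w=(\infty,0)$ and $b_t=(t,t)$. Let $\pi_e$ be the least code of a pair in $E_w\setminus E_{b_0}$. Call $\langle e,t\rangle$ \emph{flagged} if $t\in Z_e\setminus\{0\}$ and
\[
\exists\pi\le t+\pi_e\quad\pi\in(E_w\cap E_{b_t})\setminus E_{b_{t^-}}.
\]
This is decidable from the representation and $X$. If $t>0$ is the maximum of $Z_e$, then $w\wedge b_t\Le b_{t^-}$. So $t^+$ exists whenever $\langle e,t\rangle$ is flagged. Define $g(\langle e,t\rangle)=t^+$ in that case, and let $g$ be $0$ elsewhere.

Suppose that a total $X$-computable function eventually bounds $g$. After a finite modification, we have a total $\psi_e$ with $g\le\psi_e$ everywhere. Then $Z_e$ is infinite, and no $\langle e,t\rangle$ is flagged, because $t^+>\psi_e(\langle e,t\rangle)$. Consider the congruence
\[
\theta=E_w\cap\bigcup_{t\in Z_e}E_{b_t}.
\]
As there are no flags, $\pi_e\notin\theta$, and any $\pi\in\theta$ already lies in $E_{b_t}$ for some $t\le\pi$. So $\theta$ exists, and is some $E_x$. It contains every $E_{(t,0)}$ with $t\in Z_e$, whence $x\succeq w$ and $\pi_e\in\theta$, a contradiction.
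\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{upper} and Theorem \ref{notwkl} derive the representation principles from the disjunctions in (1) and (2). Conversely, each of these principles implies $\ACA\vee\neg\WKL$ by Proposition \ref{reverse}, and $\GS\to\GSD\to\HYP$ by Proposition \ref{hyp}. For (3), use Corollary \ref{upper}, Proposition \ref{reverse}, and the fact that in $\ACA$ every representation is strong.
\end{proof}

\begin{remark}
The $\omega$-model of computable sets satisfies $\GS\op$ but not $\GSD$. The sets computable from finitely many columns of a low $1$-generic set form a model of $\HYP+\neg\WKL$, and hence of $\GS$. So the assertion in the proof of \cite[Corollary 5.12]{B}, that every standard model of $\GSD$ contains a set $C$ with $C''\ge_T0'''$, needs $\WKL$ as a hypothesis. That corollary is unaffected. It also follows from Theorem \ref{main}, since $\WKL+\mathrm{RT}^2_2$ does not prove $\ACA$ \cite{SS}.
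\end{remark}

\section{Algebraic lattices of restricted kinds}

\subsection{Distributive lattices with operations}

The reversal for $\GS\op$ used a nondistributive lattice, and this cannot be avoided.

\begin{theorem}\label{weaker}
There is an $\omega$-model of $\WKL+\GSD\op$ that does not contain $0'$. Hence $\GSD\op$ does not imply $\GS\op$, even over $\WKL$.
\end{theorem}

In the next two lemmas, $0'\not\le_TX$, and $L$ is an $X$-computable distributive lattice with $X$-computable operations. The first uses Richter's finite extension method \cite{Richter}. The second uses a disjunctive forcing argument in the manner of Seetapun \cite{SS}.

\begin{lemma}\label{avoid1}
If $L$ is algebraic, it has a representation $R$ with $0'\not\le_TX\oplus R$.
\end{lemma}
\begin{proof}
The \emph{diagram} of a tuple $\bar y\in L^m$ records the truth values of $y_i\Le x$ and $y_i\Le y_j\vee y_l$, for $i,j,l<m$ and $x\in L$ with $x<m$. Suppose that $\bar y$ extends a tuple $\bar k$ of compact elements. We claim that some tuple of compact elements extending $\bar k$ has the same diagram.

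Let $D$ be the finite sublattice generated by $0$, $\bar y$ and the elements $x<m$. For each nonzero join-irreducible $d$ of $D$, choose a compact $c_d\Le d$. For $y\in D$ put $y^*=\bigvee_{d\Le y}c_d$. Then $y^*$ is compact and $y^*\Le y$. By distributivity, $(y\vee z)^*=y^*\vee z^*$. As the choices vary, the elements $y^*$ form a directed set with supremum $y$. So for large enough choices, $k^*=k$ for $k$ in $\bar k$, and $y^*\not\Le z$ whenever $y,z\in D$ and $y\not\Le z$. The tuple $\bar y^*$ proves the claim.

Now enumerate the compact elements by finite extensions. Given $\bar k$ and a functional $\Phi$, ask whether the diagram of some extension of $\bar k$ in $L$, joined with $X$, makes $\Phi$ output an incorrect value of $0'$. If so, the claim lets us pass to a compact extension with that diagram. If not, there is an input on which no extension makes $\Phi$ converge, since otherwise $X$ would compute $0'$ by searching. Thus the diagram $\Delta$ of the final enumeration satisfies $0'\not\le_TX\oplus\Delta$. Finally, $X\oplus\Delta$ computes the representation of Corollary \ref{upper}, with positions in the enumeration used as colours.
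\end{proof}

\begin{lemma}\label{avoid2}
If $L$ is not algebraic, there is a set $G$ with $0'\not\le_TX\oplus G$ such that $L$ is not algebraic in any $\omega$-model of $\RCA$ containing $X\oplus G$.
\end{lemma}
\begin{proof}
We may assume that $L$ is algebraic in some such model $\mathcal N$ containing $X$. Each ideal $\{y\mid y\wedge a\Le b\}$ is in $\mathcal N$. By meet-continuity there, it has a greatest element $a\to b$. So $L$ is a Heyting algebra. If $L$ were complete, it would be meet-continuous, and Theorem \ref{compact} would give each noncompact element an $X$-computable witness. All elements compact in $\mathcal N$ would then be compact, and $L$ would be algebraic. Hence $L$ is incomplete.

For a lower set $P$, call $[u,w]$ \emph{crossing} if $u\Le w$, $u\in P$ and $w\notin P$. We first find $P$ and a crossing interval such that
\begin{itemize}
\item[$(\dagger)$] each crossing subinterval has, for every $x$, a crossing subinterval omitting $x$.
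\end{itemize}

Suppose that $L$ contains a copy of $\mathbb Q$. Then it has uncountably many prime ideals, by the prime ideal theorem applied to the cuts. If $(\dagger)$ fails for a prime ideal $P$ on $[0,1]$, some $x$ lies in all crossing subintervals of some crossing $[u,w]$. Then either $P\cap[u,w]=[u,x]$ or $[u,w]\setminus P=[x,w]$. This determines $P$, because $y\in P$ iff $(y\vee u)\wedge w\in P$. So $(\dagger)$ holds for all but countably many prime ideals.

Suppose that $L$ contains no copy of $\mathbb Q$. Then there is an incomplete interval $[u_0,w_0]$ that none of its points splits into two incomplete intervals. Observe that if $[u,x]$ and $[x,w]$ are complete, so is $[u,w]$. Indeed, for $S\subseteq[u,w]$ let $\alpha$ and $\beta$ be the infima of $\{s\wedge x\mid s\in S\}$ and $\{s\vee x\mid s\in S\}$ in these two intervals. By distributivity, $y\in[u,w]$ is a lower bound of $S$ iff $y\wedge x\Le\alpha$ and $y\Le\beta$. So $\inf S=\beta\wedge(x\to\alpha)$.

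Let $P$ be the downward closure of $\{x\in[u_0,w_0]\mid[u_0,x]\text{ is complete}\}$. By the observation and the choice of $[u_0,w_0]$, a subinterval is crossing iff it is incomplete. To verify $(\dagger)$, let $S\subseteq[u,w]$ have no supremum, and let $x\in[u,w]$. If some $s\in S$ has $s\not\Le x$, use $[s,w]$. Otherwise $S$ has an upper bound $v\in[u,w]$ with $x\not\Le v$, and we use $[u,v]$. In either case the new interval is incomplete and omits $x$.

We now build nested crossing intervals $[u_n,w_n]$ with no common point, such that $(u_n)$ or $(w_n)$, joined with $X$, does not compute $0'$. That sequence serves as $G$: it computes a set with no supremum, or a set with no infimum. If $P\cap[u,w]$ is $X$-computable for some crossing subinterval, then $(\dagger)$ gives an $X$-computable nested sequence. So assume that this never happens.

A condition is a finite nondecreasing sequence ending in $u$ and a finite nonincreasing sequence ending in $w$, where $[u,w]$ is a crossing subinterval. By $(\dagger)$ we can omit each element of $L$ in turn. It remains to ensure, for each pair of functionals $\Phi,\Psi$, that
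\[
\Phi^{X\oplus(u_n)}\ne0'\quad\text{or}\quad\Psi^{X\oplus(w_n)}\ne0'.
\]
Let $V$ be the set of $v\in[u,w]$ such that some nondecreasing extension of the first sequence by terms in $[u,v]$ makes $\Phi$ output $0$ on a member of $0'$. This set is c.e.\ in $X$. If $V$ meets $P$, take the corresponding extension. If some $v\in[u,w]$ is in neither $V$ nor $P$, append $v$ to the second sequence. Then $\Phi$ cannot compute $0'$, since otherwise searching through extensions in $[u,v]$ would enumerate the complement of $0'$ from $X$.

So we succeed unless $[u,w]\setminus P=V$ is c.e.\ in $X$. Dually, using $\Psi$, we succeed unless $P\cap[u,w]$ is c.e.\ in $X$. By assumption these cannot both hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weaker}]
Build $X_0\le_TX_1\le_T\cdots$ with $0'\not\le_TX_i$, treating in turn each infinite binary tree and each distributive lattice with operations that is computable from some $X_i$. For a tree, add a path by the cone avoidance basis theorem \cite{JS}: if $0'\not\le_TX$, every infinite $X$-computable binary tree has a path $G$ with $0'\not\le_TX\oplus G$. For a lattice, apply Lemma \ref{avoid1} or Lemma \ref{avoid2}. The sets computable from some $X_i$ form the required model. It fails $\GS\op$ by Theorem \ref{main}.
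\end{proof}

\begin{question}
What is the exact strength of $\GSD\op$?
\end{question}

\subsection{Modular lattices}

For countable distributive algebraic lattices, \cite[Theorem 5.3]{B} characterizes compactness by lower covers. The modular counterexample in \cite[Theorem 5.17]{B} is an uncountable lattice of subspaces. There is no countable one.

\begin{theorem}
An element $a$ of a countable modular algebraic lattice is compact iff every $x\prec a$ lies below a lower cover of $a$.
\end{theorem}
\begin{proof}
If $a$ is compact, then $[x,a)$ is closed under suprema of nonempty chains, so it has a maximal element.

If $a$ is not compact, take $x,u,w$ from Theorem \ref{compact}. Replacing $x$ by $x\vee u$, we may assume that $u\Le x\prec a$. Let $v\in[x,a)$. Then $v\wedge w\in[u,w)$, and modularity gives $v=v\wedge(x\vee w)=x\vee(v\wedge w)$. Choose $y\in[u,w)$ strictly above $v\wedge w$. Then $y\not\Le v$, so $v\prec x\vee y\prec a$. Thus no lower cover of $a$ lies above $x$.
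\end{proof}

\end{document}
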